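# Joint statistics of the noise correlation and the Green's function for arbitrary sources in multiple scattering media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the joint statistics of the noise cross-correlation function (NCF) and the exact Green's function of a diffusive medium for an arbitrary density of noise sources. In each realization of the disorder, the NCF consists of the causal and anti-causal Green's functions, weighted by the diffuse energy at the two probes, plus a residual. The residual is uncorrelated with the Green's function, and its covariance is an integral of the squared energy flux. It sets an error that remains with infinitely many sources. For distant sources we obtain a sharp bound on the quality of retrieval and the lag time beyond which the coda is lost. Scalar waves are treated in the diffusion approximation. For a lattice wave with many components, we prove the covariance formulas and show that the residual is Gaussian and independent of the Green's function.

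---

Noise that has travelled through a disordered medium still carries the impulse response of that medium. When the field is equipartitioned, its cross-correlation between two probes yields the Green's function (GF) [1], a property now used routinely in seismology [2]. At a single frequency the NCF is then proportional to $\Im G(\mathbf r_A,\mathbf r_B)$, and hence to the cross density of states (CDOS). Natural noise, however, comes from limited regions and carries a net flux.

For such sources, van Tiggelen [3] related the *mean* NCF to the *mean* GF and found a time asymmetry caused by the flux. Colin de Verdière [4] showed that in smooth media uneven sources often change only a prefactor of the GF. Larose *et al.* [5] predicted from Gaussian statistics that the signal-to-noise ratio grows as the square root of the number $N$ of sources. Their simulations converged more slowly for $N>100$, and they suspected long-range correlations. The accuracy of the retrieved coda has also been measured and modelled in a reverberant plate [6].

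De Rosny and Davy [7] considered probes separated by many elastic mean free paths, where the mean GF vanishes. For uniform sources they showed that an infinite-range diagram, $\gamma_{2a}$, dominates the variance of the NCF, which therefore does not self-average. They also treated a single source. They left open how closely the NCF follows the exact GF of one sample for general sources. A related quantity has since been studied in conductors driven out of equilibrium, where a density gradient generates long-range equal-time coherences [8–10]. In wave language, those results give the fluctuations of the NCF at zero lag, before the GF has arrived.

Here we answer the question of Ref. [7] at all lags. We first separate the exact GF from the NCF by a weighted Ward identity, borrowed from the Keldysh technique [11]. We then show that the remainder is uncorrelated with the GF and give its two-frequency covariance. From this we deduce the correlation between the NCF and the CDOS, its dependence on $N$, and its optimum over distant source distributions. Finally we turn to the time domain. To our knowledge, this joint law and the resulting bounds have not been given before.

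We consider a reciprocal scalar wave in dimension $d=2$ or $3$, with wavenumber $k_0$, speed $c$, and elastic and absorption mean free paths $l_e$ and $l_a(\mathbf r)\gg l_e$. The GF solves $(\nabla^2+k_0^2+i\Gamma-V)G=\delta$, where $V$ is a white-noise potential and $\Gamma=k_0/l_a$. We write $G_A(\mathbf r)=G(\mathbf r_A,\mathbf r)$ and $G=G(\mathbf r_A,\mathbf r_B)$, and take $\Delta r=|\mathbf r_A-\mathbf r_B|\gg l_e$. Uncorrelated sources of power density $S$, smooth on the scale $l_e$, give the NCF

$$\zeta=\int G_A\,G_B^*\,S\,d^d\mathbf r. \tag{1}$$

Let $\rho=-\Im\langle G(\mathbf r,\mathbf r)\rangle$, which equals $k_0/4\pi$ in 3D and $1/4$ in 2D, and let $\kappa=k_0l_e/d$. The diffusion propagator $P$ and the energy profile $n$ solve

$$(-\kappa\nabla^2+\Gamma)P=\delta,\qquad(-\kappa\nabla^2+\Gamma)\,n=S, \tag{2}$$

with the usual boundary conditions of diffusion theory. The mean noise intensity is $\rho n$.

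The wave equation implies that the current $\mathbf j=G_A\nabla G_B^*-G_B^*\nabla G_A$ has divergence $G_A\delta_B-G_B^*\delta_A+2i\Gamma G_AG_B^*$. Multiplying by $n$ and integrating gives, in every realization,

$$\zeta=\frac{n_AG^*-n_BG}{2i}+R,\qquad R=\int\Big[(S-\Gamma n)G_AG_B^*+\frac i2\nabla n\cdot\mathbf j\Big]d^d\mathbf r. \tag{3}$$

This identity holds for any weight $n$. The choice (2) is special because the effective source of $R$ then radiates no diffusion halo.

Let a prime denote a nearby frequency $\omega'$. Set $\Omega=k_0(\omega-\omega')/c$, and let $P^\Omega$ be $P$ with $\Gamma$ replaced by $\Gamma-i\Omega$. The ladder approximation gives $\langle GG'^*\rangle=\rho P^\Omega_{AB}$ and $\langle GG'\rangle=0$ [12]. Our main result is

$$\langle RR'^*\rangle=\frac\rho2\int\kappa|\nabla n|^2\,P_A^{\Omega}\,P_B^{-\Omega}\,d^d\mathbf r, \tag{4}$$

$$\langle RG'^*\rangle=\langle RG'\rangle=\langle RR'\rangle=0. \tag{5}$$

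The supplemental material establishes these equations in two settings. For the scalar wave in any geometry, they follow from ladders and Hikami boxes [13] at leading order in $1/k_0l_e$, in the inverse conductance and in gradients. This is the level of approximation of Ref. [7]. For a wave with many components on a periodic lattice with uniform absorption, they are a limit theorem. There $G$ and $R$ are also jointly Gaussian, and hence independent. We do not prove Gaussianity for the scalar wave.

The variance of the NCF follows at once:

$$\gamma=\frac{n_A^2+n_B^2}{4}\langle|G|^2\rangle+\gamma_R,\qquad\gamma_R=\frac\rho2\int\kappa|\nabla n|^2P_AP_B\,d^d\mathbf r. \tag{6}$$

For uniform sources of unit density, $n=l_a/k_0$ and $\gamma_R=0$. We recover $\gamma_{2a}=l_a^2\langle|G|^2\rangle/2k_0^2$, the main result of Ref. [7]. The term $\gamma_R$ has the structure of the Langevin formula for the intensity correlation $C_2$ [14], with one ladder attached to each probe. The two terms of Eq. (6) are of the same order in $l_e$, but only the first comes from the GF. A large variance is therefore no evidence that the GF has been retrieved.

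To measure retrieval we take the real part of Eq. (3), $\Re\zeta=-\bar n\,\Im G+\Re R$, where $\bar n=(n_A+n_B)/2$. By Eqs. (4) and (5), the correlation coefficient $\mathcal C$ between $\Re\zeta$ and the exact CDOS obeys

$$\mathcal C^2=\frac1{1+\epsilon},\qquad\epsilon=\frac{\int\kappa|\nabla n|^2P_AP_B\,d^d\mathbf r}{2\bar n^2P_{AB}}. \tag{7}$$

Since $P>0$, retrieval is perfect only if the flux vanishes everywhere, even for a single pair of probes. In the Gaussian limit, the conditional mean of $\Im G$ given $\zeta$ is proportional to $\Re\zeta$. No nonlinear function of $\zeta$ then does better than Eq. (7).

We next replace the smooth density by point sources of power $s$, placed as a Poisson process with mean power density $S$. For fixed disorder this adds to $\zeta$ a term of zero mean and of variance $s\int S|G_A|^2|G_B|^2$. That term is uncorrelated with $G$ and $R$, and it is the Gaussian contribution of Refs. [3,5,7]. It enters Eqs. (4), (6) and (7) through

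$$\kappa|\nabla n|^2\ \longrightarrow\ \kappa|\nabla n|^2+2\rho sS. \tag{8}$$

At fixed $S$, adding sources removes the second term only. For $N$ sources spread evenly through a large absorbing volume $\mathcal V$, the relation $\int P_AP_B=-\partial_\Gamma P_{AB}$ gives $\epsilon=N_*/N$, with

$$N_*=\tfrac12\rho\Gamma\mathcal V\,y\quad(\text{3D}),\qquad N_*=\tfrac12\rho\Gamma\mathcal V\,y\,\frac{K_1(y)}{K_0(y)}\quad(\text{2D}). \tag{9}$$

Here $y=\Delta r\sqrt{\Gamma/\kappa}$, and $K_0$, $K_1$ are modified Bessel functions. The disk simulated in Ref. [7] has diameter $100\lambda_0$, $l_a\simeq63\lambda_0$, $l_e\simeq2\lambda_0$ and $\Delta r\simeq15l_e$. Neglecting its edge, we find $N_*\simeq400$. This is of the same order as the onset of retrieval reported there, near $N=200$.

The flux term takes a universal form in a lossless waveguide lit uniformly from one end. Let the probes be at fractional depths $x_A<x_B$, separated by much more than the width. Then

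$$\epsilon=\frac{1-x_A^2-(1-x_B)^2}{3(2-x_A-x_B)^2}. \tag{10}$$

Near the middle of the guide $\mathcal C^2=6/7$, whatever the wavelength, mean free path or length. Near the exit $\mathcal C\to0$. There $\gamma_R/\rho^2n_An_B$ tends to $2/(3g_c)$, where $g_c$ is the dimensionless conductance. This is the known value of $C_2$ [12], which checks the prefactor in Eq. (4).

Consider now an unbounded lossless 3D medium. The sources lie in a ball of radius $a\gg l_e$, at a distance $r_S\gg a,\Delta r$ from the probes. Let $1/b$ be the average of $1/|\mathbf r-\mathbf r'|$ over two points drawn independently from the source density. Equations (7) and (8) give

$$\epsilon=\frac{\Delta r}{2b}+\frac{k_0^2l_e\Delta r}{3N},\qquad\text{so that}\qquad\mathcal C^2\le\frac1{1+\Delta r/2a}. \tag{11}$$

The bound holds for every source density in the ball. It is approached by many sources spread evenly near its surface. It contains neither $r_S$ nor $l_e$: moving the sources away makes the mean field at the probes as isotropic as one likes, yet the error stays. Accurate retrieval at one frequency requires a source region much wider than the probe separation. Adding sources stops helping at $N\simeq2k_0^2l_eb/3$. A saturation of this kind may explain the slowdown seen in Ref. [5], although the geometry there is different.

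Finally we consider a band that is narrow compared with $\omega$ but wide enough to resolve the envelope of the coda. Let $p$ be the Green's function of $\partial_t-D\nabla^2+c/l_a$, with $D=cl_e/d$. At a lag $t>0$, Eq. (3) contains the exact causal GF with weight $n_B/2$. The Fourier transform of Eq. (4) gives the ratio of the residual power to the power of this term:

$$\eta(t)=\frac{2D}{n_B^2\,p_{AB}(t)}\int d^d\mathbf r\,|\nabla n|^2\int_0^\infty p_A(\mathbf r,t+u)\,p_B(\mathbf r,u)\,du. \tag{12}$$

The bandwidth has cancelled, so a still wider band does not clean the coda. At $t=0$ the double integral describes coherences produced at a rate proportional to $|\nabla n|^2$, as found in Ref. [8]. In the waveguide it is proportional to $x_A(1-x_B)$, the profile of Refs. [9,10].

For the distant sources of Eq. (11), with $N\to\infty$ and $a^2,\Delta r^2\ll Dt\ll r_S^2$, we obtain

$$\eta(t)=\frac4{\sqrt\pi}\,\frac{(Dt)^{3/2}}{b\,r_S^2}. \tag{13}$$

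The early coda is thus faithful, and time windowing can escape the single-frequency bound. The residual overtakes the GF at

$$t_*=\frac1D\Big(\frac{\sqrt\pi}4\,b\,r_S^2\Big)^{2/3},\qquad b\le a, \tag{14}$$

which is much shorter than the diffusion time $r_S^2/D$ from the sources.

In conclusion, the part of the NCF that reproduces the exact GF and the part that does not are both fixed by the diffusion equation. Their ratio can be predicted from a map of the mean noise intensity and the transport parameters, with no knowledge of the individual scatterers. This matters for passive monitoring. Beyond $t_*$, the coda is dominated by pairs of paths that join the probes to the source region, so it does not sample the same volume as the GF. Equation (10) has no adjustable parameter. It could be tested in a disordered microwave guide by comparing the NCF with the response measured between two weakly coupled antennas.

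## Supplemental material: derivation of the joint statistics

**Model.** We use Wegner's orbital model [15]. Each site $x$ of a finite lattice carries $M$ components, and

$$G=(z-H_0-V)^{-1},\qquad\zeta=GSG^\dagger.$$

The real symmetric matrix $H_0$ acts on sites. The numbers $z_x$, with $\Im z_x>0$, and $S_x\ge0$ depend only on the site. The potential consists of independent real symmetric Gaussian blocks $V_x$ with

$$\langle V_{x,\alpha\beta}V_{x,\alpha'\beta'}\rangle=\frac wM(\delta_{\alpha\alpha'}\delta_{\beta\beta'}+\delta_{\alpha\beta'}\delta_{\beta\alpha'}).$$

A star denotes entrywise conjugation and $\circ$ the entrywise product.

For the theorem, the lattice is $(\mathbb Z/L\mathbb Z)^d$ with $d=2$ or $3$, and $H_0$ has symbol $e(p)=2\sum_j(1-\cos p_j)$. We fix $w>0$ and an energy $E$ inside the band. This means that

$$m=\int g_\infty(p)\frac{d^dp}{(2\pi)^d},\qquad g_\infty(p)=\frac1{E-e(p)-wm},$$

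has a solution with $\rho=-\Im m>0$. We put

$$\sigma=w\rho,\qquad\kappa=\frac{\sigma w}2\int|\partial_1g_\infty|^2\frac{d^dp}{(2\pi)^d}. \tag{S1}$$

**Theorem.** *Let $\Gamma>0$, let $S\ge0$ be smooth on the unit torus, and define $P$ and $n$ there by Eq. (2). Take $z=E+(2\theta+i\Gamma)/L^2$ with $\theta$ real, and $S_x=L^{-2}S(x/L)$. Let the probes be component 1 at site $A$ and component 2 at site $B$, with $A/L\to\mathbf r_A$ and $B/L\to\mathbf r_B\ne\mathbf r_A$. Define $R$ by the first equality of Eq. (3).*

*As $M\to\infty$ and then $L\to\infty$, the variables $(ML^{d-2})^{1/2}(G,R)$ at any finite set of values of $\theta$ converge jointly in law to centered Gaussian variables. The limit obeys $\langle GG'^*\rangle=\rho P_{AB}^\Omega$, $\langle GG'\rangle=0$ and Eqs. (4) and (5), with $\Omega=\theta-\theta'$.*

The first step below uses standard methods and is included for completeness. Gaussian limits of resolvent entries are known for Wigner matrices [16], and traces of products of resolvents are now controlled at far weaker absorption [17]. The new steps are the removal of the halo and the diffusion limit of the residual.

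**The limit of many components.** We collect the GF and the NCF in

$$\hat G=\begin{pmatrix}G&\zeta\\0&G^*\end{pmatrix}=(\hat z-H_0-V)^{-1},\qquad\hat z=\begin{pmatrix}z&-S\\0&z^*\end{pmatrix}.$$

Its norm is bounded independently of $V$ and $M$. Let $\hat G'$ be the same matrix at a second frequency, or the conjugate of that matrix. Consider

$$\frac1M\sum_\alpha\hat G_{x\alpha,y\alpha},\qquad\frac1M\sum_{\alpha\beta}\hat G_{x\alpha,y\beta}\otimes\hat G'_{x\alpha,y\beta}.$$

Both are Lipschitz in $V$ for the Hilbert–Schmidt norm, with constant $O(M^{-1/2})$. By the Gaussian Poincaré inequality their variances are $O(M^{-2})$. Along a subsequence they therefore tend in probability to constants $\hat g_{xy}$ and $\mathsf B_{xy}$.

Gaussian integration by parts reads

$$\langle V_{u,\alpha\mu}F\rangle=\frac wM\langle(\partial_{u\alpha,u\mu}+\partial_{u\mu,u\alpha})F\rangle,\qquad\partial_{ij}\hat G_{kl}=\hat G_{ki}\hat G_{jl}.$$

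Apply it to the normalized trace over components of $(\hat z-H_0-V)\hat G=1$. One derivative gives a product of two normalized traces. The other gives $M^{-2}$ times a single trace, which is $O(1/M)$. Hence

$$\hat g=\begin{pmatrix}g&Z\\0&g^*\end{pmatrix},\quad g=(z-H_0-w\,\mathrm{diag}\,g)^{-1},\quad Z=g\,(S+w\,\mathrm{diag}\,Z)\,g^*. \tag{S2}$$

Next insert $\hat G=\hat g+\hat g(V-w\,\mathrm{diag}\,\hat g)\hat G$ in the sum defining $\mathsf B_{xy}$. Integrating $V_{u,\alpha\mu}\hat G_{u\mu,y\beta}\otimes\hat G'_{x\alpha,y\beta}$ by parts gives four terms. The derivative $\partial_{u\mu,u\alpha}$ acting on $\hat G$ cancels $w\,\mathrm{diag}\,\hat g$. The derivative $\partial_{u\alpha,u\mu}$ acting on $\hat G'$ gives $w(1\otimes\hat g'_{xu})\mathsf B_{uy}$. The other two are single traces of order $1/M$. Thus

$$\mathsf B=\mathsf K+w\mathsf K\mathsf B,\qquad\mathsf K_{xy}=\hat g_{xy}\otimes\hat g'_{xy}. \tag{S3}$$

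These equations determine the limits. Any symmetric solution $g$ with $\rho_x=-\Im g_{xx}\ge0$ obeys the Ward identity $\rho_x=\sum_y|g_{xy}|^2(\Im z_y+w\rho_y)$, so $\rho_x>0$. For two such solutions, at equal or different frequencies, the Cauchy–Schwarz inequality gives

$$w\sum_y|g_{xy}||g'_{xy}|\sqrt{\rho_y\rho'_y}<\sqrt{\rho_x\rho'_x}. \tag{S4}$$

The spectral radius of $w|g|\circ|g'|$ is therefore below one. At equal frequencies the diagonal of $g-g'$ is a fixed vector of $w\,g\circ g'$, so $g$ is unique. The same bound makes $Z$ unique and the block-triangular operator $1-w\mathsf K$ invertible. The whole sequence thus converges.

The law of $V$ is invariant under a common rotation of all its blocks. The $(1,2)$ entries of the $M\times M$ blocks $X$ of $\hat G,\hat G',\dots$ therefore have the joint law of $u^TXv$, where $(u,v)$ is a uniform orthonormal pair independent of $V$. As $u\cdot v=0$, we may replace $X$ by its traceless part $X_0$.

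Construct $v$ by normalizing $\chi-(u\cdot\chi)u$, with $\chi$ a standard Gaussian vector. For bounded $T$ independent of $u$, $u^TTu-M^{-1}\mathrm{Tr}\,T\to0$ in probability. Hence $\sqrt M\,u^TX_0v=u^TX_0\chi+o(1)$. Given $u$ and $V$, these variables are jointly Gaussian, with covariances $u^TX_0X_0'^Tu$ that tend to the entries of $\mathsf B-\mathsf K$. It follows that $\sqrt M\,\hat G_{A1,B2}$ is asymptotically a centered Gaussian family with covariance $\mathsf B_{AB}-\mathsf K_{AB}$.

**Removal of the halo.** Set $n_x=Z_{xx}/\rho_x$ and conjugate $\hat G$ by $U_x=\begin{pmatrix}1&in_x/2\\0&1\end{pmatrix}$. This replaces $\zeta$ by $R$, and $Z$ by

$$Y=Z-\frac{ng^*-gn}{2i}=g\Big(S-n\,\Im z+\frac{[H_0,n]}{2i}\Big)g^*. \tag{S5}$$

The second form follows from Eq. (S2) and from

$$g^{-1}n-n(g^*)^{-1}=2i(\Im z+w\rho)n-[H_0,n].$$

The halo $wZ_{xx}=w\rho_xn_x$ has cancelled.

Because $U$ acts site by site, Eq. (S3) keeps its form. Its diagonal blocks give a long ladder and a short ladder,

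$$\mathcal L=(1-w\,g\circ g'^*)^{-1},\qquad\mathcal T=(1-w\,g\circ g')^{-1}.$$

Inverting the triangular system, the covariances are the $(A,B)$ entries of

$$
\begin{aligned}
GG'^*:&\quad\mathcal L/w,\\
GG':&\quad\mathcal T/w,\\
RG'^*:&\quad\mathcal L\,(Y\circ g'^*)\,\mathcal T^*,\\
RG':&\quad\mathcal T\,(Y\circ g')\,\mathcal L^*,\\
RR':&\quad\mathcal T\big[Y\circ Y'+w(g\circ Y')\mathcal L(Y\circ g'^*)+w(Y\circ g')\mathcal L^*(g^*\circ Y')\big]\mathcal T^*,\\
RR'^*:&\quad\mathcal L\,\mathcal H\,\mathcal L^*,
\end{aligned}\tag{S6}
$$

where

$$\mathcal H=Y\circ Y'^*+w(g\circ Y'^*)\mathcal T(Y\circ g')+w(Y\circ g'^*)\mathcal T^*(g^*\circ Y'^*). \tag{S7}$$

We have omitted $\mathsf K_{AB}$, which is exponentially small in the probe separation. The three terms of $\mathcal H$ are the bare and the two dressed Hikami boxes.

**Diffusion limit and end of the proof.** Below, $C$ and $c_0$ denote positive constants independent of $L$.

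*(i) Mean field.* We seek $g$ with symbol $1/(\xi-e(p))$, where $\xi=z-wm_L$ and $m_L=g_{xx}$. The function $\mu\mapsto\mu-L^{-d}\sum_p(z-e(p)-w\mu)^{-1}$ converges locally uniformly in the lower half-plane to a nonconstant holomorphic function that vanishes at $m$. By Hurwitz's theorem it has a zero $m_L\to m$, and by uniqueness this zero gives $g$. Thus $\Im\xi\to\sigma>0$. The kernel $g_x$ is even, obeys $|g_x|\le Ce^{-c_0|x|}$, and tends to the kernel of $g_\infty$.

*(ii) Short ladder.* By Eq. (S4), $w\sum_x|g_xg'_x|<1$. Separating the term $x=0$, we see that the symbol of $1-w\,g\circ g'$ has real part at least

$$w\big(|m_Lm_L'|-\Re\,m_Lm_L'\big)\to2w\rho^2>0.$$

So $\mathcal T$ is uniformly bounded. By summation by parts, its kernel decays faster than any power, uniformly in $L$.

*(iii) Long ladder.* The symbol of $\mathcal L^{-1}$ is $h(q)=1-w\sum_xg_xg_x'^*\cos(q\cdot x)$. The resolvent identity gives $h(0)=(z-z'^*)/(\xi-\xi'^*)$. Expanding the cosine and using Eq. (S1), we get for each integer vector $\nu$

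$$L^2h(2\pi\nu/L)\to\big(\Gamma-i\Omega+\kappa|2\pi\nu|^2\big)/\sigma. \tag{S8}$$

For lattice momenta $q\in[-\pi,\pi]^d$, the Ward identity also gives

$$2\Re h(q)=\frac{\Im z}{\Im\xi}+\frac{\Im z'}{\Im\xi'}+\frac w{L^d}\sum_p|g(p+q)-g'(p)|^2\ge c_0\big(L^{-2}+|q|^2\big).$$

For the inequality, note that $|g(p+q)-g'(p)|\ge c_0|e(p+q)-e(p)-\xi+\xi'|$. The function $e(p+q)-e(p)$ has zero mean over $p$, and its mean square is $4\sum_j(1-\cos q_j)$.

Hence $F_L(\nu)=1/[L^2h(2\pi\nu/L)]$ is $O((1+|\nu|)^{-2})$. The first and second differences of $L^2h$ in $\nu$ are $O(1+|\nu|)$ and $O(1)$, so the second differences of $F_L$ are $O((1+|\nu|)^{-4})$. For $d\le3$ the first bound is square summable and the second is summable. Dominated convergence now gives

$$L^{d-2}\mathcal L_{xy}=\sum_\nu F_L(\nu)\,e^{2\pi i\nu\cdot(x-y)/L}\longrightarrow\sigma P^\Omega(x/L,y/L). \tag{S9}$$

The convergence holds in mean square in either variable, with lattice functions read as step functions on the unit torus. After two summations by parts, it also holds uniformly away from the diagonal. This gives the stated covariances of $G$.

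*(iv) Mean residual.* By Eq. (S2), $n_x$ is obtained from $S(x/L)$ through the Fourier multiplier $(1-h)F_L/(w\rho_x)$ at equal frequencies. This multiplier is uniformly bounded and tends to $1/(\Gamma+\kappa|2\pi\nu|^2)$. As $S$ is smooth, $n_x=n_L(x/L)$ with $n_L\to n$ in $C^2$.

In Eq. (S5), the term $S-n\Im z$ is $O(L^{-2})$. A Taylor expansion of the commutator gives

$$Y_{xy}=L^{-1}\nabla n(x/L)\cdot\mathbf f_{x-y}+o(L^{-1})\,e^{-c_0|x-y|},\qquad\mathbf f(p)=-\tfrac12|g_\infty(p)|^2\nabla e(p). \tag{S10}$$

The kernel $\mathbf f$ is odd. Since $\nabla g_\infty=g_\infty^2\nabla e$, Parseval's identity, cubic symmetry and Eq. (S1) yield

$$\sum_x|\nabla n\cdot\mathbf f_x|^2=\frac{\rho\kappa}{2\sigma^2}|\nabla n|^2. \tag{S11}$$

*(v) Covariances of the residual.* Suppose that a family of kernels is bounded by $Ce^{-c_0|x-y|}$ and that its row sums converge uniformly to a continuous function. Then it converges strongly, on square-integrable functions, to multiplication by that function. This is immediate on continuous functions and extends by density, because the operator norms are bounded.

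By Eqs. (S10) and (S11), $L^2\,Y\circ Y'^*$ therefore tends to multiplication by $\rho\kappa|\nabla n|^2/2\sigma^2$. The kernels $L\,Y\circ g'$ and $L\,g^*\circ Y'^*$ tend strongly to zero, because $\mathbf f$ is odd and $g$ is even. The factors to their left in $L^2\mathcal H$ are bounded, so both dressed boxes drop out. With Eq. (S9),

$$L^{d-2}(\mathcal L\mathcal H\mathcal L^*)_{AB}\to\int\sigma P_A^\Omega\ \frac{\rho\kappa|\nabla n|^2}{2\sigma^2}\ \sigma P_B^{-\Omega}\,d^d\mathbf r,$$

which is Eq. (4).

Each term of the other three covariances of $R$ in Eq. (S6) contains at most one long ladder and at least one factor $Y=O(1/L)$. All its other factors decay rapidly. The long ladder is $O(L^{2-d})$ near $(A,B)$ and $O(L^2)$ everywhere. These covariances are thus $O(L^{1-d})$, which gives Eq. (5). Replacing $n_L$ by $n$ at the probes changes $R$ by $o(1)|G|$. Centered Gaussian laws converge when their covariances do, and the theorem follows. ∎

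**Scalar waves in any geometry.** For one component and a white-noise potential of strength $w$, Eqs. (S2) and (S3) are the self-consistent Born and ladder approximations. Equations (S5)–(S7) follow from them without any use of translation invariance.

In the diffusion approximation, $\sigma=k_0/l_e$, $\mathcal L=\sigma P^\Omega$, and $Z(\mathbf r,\mathbf r)/\rho$ solves Eq. (2) [12]. With $e(\mathbf p)=p^2$, Eq. (S5) gives $Y(\mathbf r,\mathbf p)=-|g(\mathbf p)|^2\,\mathbf p\cdot\nabla n$ to first order in gradients. This is odd in $\mathbf p$, so the dressed boxes are of higher order. Using $\int|g|^4d^dp/(2\pi)^d=\rho/2\sigma^3$, the bare box has weight

$$\frac{k_0^2}d\,\frac{\rho}{2\sigma^3}|\nabla n|^2=\frac{\rho\kappa}{2\sigma^2}|\nabla n|^2.$$

Attaching the two ladders gives Eq. (4). The covariances in Eq. (5) have only one long ladder, and each factor $Y$ costs $l_e|\nabla n|$, so they vanish at this order. An open boundary modifies $Y$ only in a layer of thickness $l_e$, whose contribution is also of higher order.

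**The examples.** In a waveguide of length $L_w$ and cross section $\mathcal A$, we have $n=1-x$ and $g_c=4\rho\kappa\mathcal A/L_w$. The propagator is $P_{AB}=(L_w/\kappa\mathcal A)\,\phi(x_A,x_B)$, where $\phi(x,x')=x(1-x')$ for $x<x'$ and $\phi$ is symmetric. Direct integration gives

$$\int_0^1\phi(x_A,x)\phi(x,x_B)\,dx=\tfrac16\phi(x_A,x_B)\big[1-x_A^2-(1-x_B)^2\big].$$

Equation (10) and the limit $2/(3g_c)$ follow.

For distant sources of total power $Q=\int S$, Eq. (2) gives

$$\int\kappa|\nabla n|^2=\int nS=\frac{Q^2}{4\pi\kappa b}.$$

Every sphere of radius $r>a$ about the center of the ball carries the flux $Q$. By the Cauchy–Schwarz inequality the integral is at least $\int_a^\infty Q^2dr/(4\pi\kappa r^2)$. Hence $b\le a$, with equality for a uniform shell.

The density $|\nabla n|^2$ falls as $r^{-4}$, and the singularities of $P_AP_B$ are integrable. As $r_S\to\infty$, the integral in Eq. (7) is therefore dominated by the neighborhood of the sources, where $P_AP_B\simeq\bar n^2/Q^2$. With $P_{AB}=1/(4\pi\kappa\Delta r)$ and $s=Q/N$, this gives Eq. (11).

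Equation (12) follows from $P^\Omega=(c/k_0)\int_0^\infty p(t)e^{i(\omega-\omega')t}dt$ and $D=c\kappa/k_0$. The energy of the band filter multiplies both powers and cancels. In the regime of Eq. (13),

$$p_{AB}\simeq(4\pi Dt)^{-3/2},\qquad\frac{\int|\nabla n|^2}{n_B^2}\simeq\frac{4\pi r_S^2}b,\qquad\int_0^\infty p(r_S,u)^2du=\frac1{16\pi^3Dr_S^4}.$$

Inserting these in Eq. (12) gives Eq. (13). The neighborhood of the probes adds $2Dt/r_S^2$, which is smaller by a factor of order $b/\sqrt{Dt}$.
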